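# Limit points and metastates of the low temperature Potts model with random boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferromagnets with independent random boundary conditions are the basic short-range examples of chaotic size dependence. Earlier work treats two coexisting phases. We study the $q$-state Potts model on cubes of $\mathbb Z^d$, $d\ge2$, at low temperature, with independent uniform boundary colours coupled to the system at full strength. We show that a mixture of exactly $k$ pure phases is an almost sure limit point of the finite volume Gibbs states if and only if $(d-1)(k-1)\le 2$. Thus mixtures of three phases, but not of four, appear in the plane. Mixtures of two phases, but not of three, appear in dimension three, and only pure phases appear in higher dimensions. We also find the asymptotic probabilities of mixtures, the limit points along every deterministic sequence of cubes, and the Aizenman-Wehr and Newman-Stein metastates. The main tool is a multidimensional local limit theorem for the free energies of the phases.

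## 1 Introduction

When a spin system has several pure phases and the boundary condition favours none of them, its finite volume Gibbs states (FVGS) need not converge. Newman and Stein [NS1] called this chaotic size dependence (CSD) and proposed a ferromagnet with independent symmetric boundary spins as an example. One then asks for the almost sure limit points of the FVGS, and for their limits in distribution and in empirical frequency, which are the metastates of [AW] and [NS2].

For the low temperature Ising model with a weak boundary coupling, van Enter, Medveď and Netočný [EMN] proved that the limit points are the two pure phases. They did so along all cubes if $d\ge4$, and along sparse sequences of cubes if $d=2,3$. At full coupling, van Enter, Netočný and Schaap [ENS1] proved the same in $d=2$, for side lengths $n_j\ge j^{2+\omega}$, by a multiscale expansion. Both papers bound the probability of a mixture only from above. They conjecture that along all cubes every mixture is a limit point if $d=2,3$. In [ENS2], the selection of a pure phase is expected to persist when many symmetry-related phases coexist. We know of no proof of this for three or more phases, and of no description of the limit points in that case.

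With $q\ge3$ phases there is a new question: how many of them can be tied for the largest free energy infinitely often? We answer it for the Potts model at low temperature, at full coupling and in every dimension $d\ge 2$. The limit points are exactly the mixtures of at most
$$1+\Big\lfloor \frac{2}{d-1}\Big\rfloor$$
pure phases. For $d=2$, $q\ge4$ and for $d=3$, $q\ge3$, this set lies strictly between the set of pure phases and its convex hull, so the picture conjectured for two phases does not carry over. Our interest is in $q\geq3$, although the proofs also cover $q=2$.

The main results are Theorems 2.3.3–2.3.6. They give, in this order, a local limit theorem (LLT) for the free energies, the asymptotic probability of mixtures, the limit points, and the metastates.

There are three difficulties. First, at full coupling a contour at the boundary can have zero energy, and no monotonicity in the boundary condition is available. We prove a deterministic energy bound whose error term counts sites in long monochromatic boundary segments. Applied to two independent samples, it replaces a multiscale expansion. Second, the cases $(d-1)(k-1)=2$ are decided by the divergence of the harmonic series. We cannot lose a factor $n^{\varepsilon}$ in the probability of a tie, so we need a true LLT. Third, at zero temperature the free energies lie on a lattice, and one must show that thermal fluctuations destroy this lattice at every low temperature. We do this with reflection positivity.

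### 1.1 Related works

We use the technique of writing a FVGS as a combination of conditioned states and reading off the limit points from the random weights. It appears in [APZ], [Kü] and [Ko] for mean-field models, and in [EMN] and [ENS1] for the Ising model. The Borel-Cantelli computation for two ground states is in [EMN].

Metastates of mean-field Potts models are treated in [IK]. In [KK], recurrence or transience of a random walk governs the limit points of a mean-field vector model. Random boundary conditions at the first order transition of the Potts model are considered in [CE], and [EEL] is a review of the subject. All Gibbs states of the planar Potts model below the critical temperature are mixtures of the $q$ pure phases [CDIV].

Our comparison of two samples is the disagreement argument of van den Berg [vdB]. We also use the cluster expansion of [KP], reflection positivity [FILS], the Fourier approach to local limit theorems in [Br, Chapter 10], and the characteristic function method of [Ti].

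### 1.2 Reading guide

Section 2 contains the definitions and statements. Section 2.2 treats a fixed boundary condition, and Section 2.3 treats random ones. The proofs are in Section 3. The appendix contains an estimate for sums of locally dependent variables.

## 2 Main results

### 2.1 Preliminaries

Fix $d\ge2$ and $q\ge2$. The colours are the elements $1,\dots,q$ of $\mathbb Z_q$. Let $\Lambda_n=\{-n,\dots,n\}^d$. The *wall* $\partial_n$ is the set of sites outside $\Lambda_n$ with a neighbour in $\Lambda_n$. It consists of $2d$ faces and has $N=2d(2n+1)^{d-1}$ sites. Each $y\in\partial_n$ has a unique neighbour $\bar y\in\Lambda_n$, and we identify $y$ with the *wall edge* $\{y,\bar y\}$.

For $\sigma\in\mathbb Z_q^{\Lambda_n}$, let $b(\sigma)$ be the number of edges in $\Lambda_n$ whose endpoints have different colours. For a boundary condition $\eta$, put
$$H(\sigma)=b(\sigma)+\sum_{y\in\partial_n}\mathbf 1(\sigma_{\bar y}\ne\eta_y),\qquad \mu_n^\eta(\sigma)\propto e^{-\beta H(\sigma)}.$$
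We extend configurations by colour $1$ outside $\Lambda_n$, which does not affect limits. Then $\mu_n^\eta$ belongs to the space $\mathcal M$ of probability measures on $\mathbb Z_q^{\mathbb Z^d}$. This space is compact in the weak topology, and we fix a metric $\operatorname{dist}$ for it.

**Throughout, $\beta\ge\beta_0(d,q)$, where $\beta_0$ is sufficiently large, and $n$ is large.** Constants $c,C>0$ never depend on $n$ or $\eta$. Before Section 3.5 they depend only on $d$ and $q$.

The pure phase $\mu^a$ is the limit of $\mu_n^\eta$ for $\eta\equiv a$. For a probability vector $\lambda$, write $\mu^\lambda=\sum_a\lambda_a\mu^a$. The Peierls argument gives $\mu^a(\sigma_0=a)>1/2$, so $\lambda\mapsto\mu^\lambda$ is injective. Define the compact sets
$$\mathcal S_k=\{\mu^\lambda:\ \text{at most $k$ of the $\lambda_a$ are positive}\},\qquad \mathcal S_0=\emptyset .$$

### 2.2 Deterministic boundary condition

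#### 2.2.1 Contours

Two edges of $\mathbb Z^d$ are adjacent if they are sides of a common unit square. Connectedness of edge sets always refers to this relation, and distances between edges are sup-distances between midpoints. At most $C^m$ connected sets of $m$ edges contain a given edge.

For a finitely supported $f:\mathbb Z^d\to\mathbb Z_q$, let $\nabla f$ be the set of *broken* edges, those on which $f$ is not constant, and put $|f|=|\nabla f|$. The function $f$ is determined by its increments along $\nabla f$, and it is supported in any box containing $\nabla f$. A *contour* is a nonzero $f$ with $\nabla f$ connected. Two contours are *compatible* if the union of their edge sets is disconnected.

Every finitely supported $f$ is uniquely a sum of compatible contours. Indeed, the increments of $f$ on one component of $\nabla f$ sum to zero around each unit square, so they are the increments of a finitely supported function. If $f$ is supported in a box, so are its contours.

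The *$a$-contours* of $\sigma$ are the contours of $\sigma-a$, extended by zero outside $\Lambda_n$. For $f$ supported in $\Lambda_n$, the *trace* $T(f)=\{y\in\partial_n:f(\bar y)\neq0\}$ is the set of wall edges in $\nabla f$. Thus $|f|=b(f)+|T(f)|$. The energy of $f$ is
$$E_a(f)=H(a+f)-H(a)=b(f)+\sum_{y\in T(f)}\big[\mathbf 1(a+f(\bar y)\ne\eta_y)-\mathbf 1(a\ne\eta_y)\big].$$
It is additive over compatible contours.

For a set $\mathcal P$ of contours in $\Lambda_n$, let $\nu_{a,\mathcal P}$ be the probability measure on compatible families $\Gamma\subset\mathcal P$ with weights $\prod_{f\in\Gamma}e^{-\beta E_a(f)}$, and let $\Xi_a(\mathcal P)$ be its normalization. If $\mathcal P$ contains all contours, this measure is $\mu_n^\eta$. Deleting contours preserves compatibility, so for every compatible family $G$,
$$\nu_{a,\mathcal P}(G\subset\Gamma)\le \exp\Big(-\beta\sum_{f\in G}E_a(f)\Big).\tag{2.1}$$

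#### 2.2.2 Peierls condition and locality

A *segment* is a set of $L$ consecutive sites of one face in a coordinate direction. The constant $L=L(d,q)\ge6$ is fixed in Lemma 2.3.1. A wall site $y$ is a *defect* if it lies in a segment on which $\eta$ is constant, or if it is near a corner, meaning that $|y_j|>n-L$ for all $j$. Let $\Delta(U)$ be the number of defects among the wall edges of an edge set $U$. We call $U$ *heavy* if it is connected and $\Delta(U)>|U|/16$.

**Lemma 2.2.1.** *Let $\delta=1/(20dL)$. There is $\varepsilon_0=\varepsilon_0(d,L)\in(0,1)$ such that, for all $\eta$ and $a$,*
$$E_a(f)\ge2\delta\big(|f|-4\Delta(\nabla f)\big)$$
*for every contour with $|f|\le\varepsilon_0N$ or $T(f)=\emptyset$. Moreover, $E_a(f)\ge0$ if $|f|\le 2n$.*

For the proof, see Section 3.1. We call contours with $|f|\le\varepsilon_0N$ or $T(f)=\emptyset$ *admissible*. The bound makes the contour measures insensitive to distant changes.

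**Lemma 2.2.2.** *Let $B$ be a finite edge set and $r\ge1$. Suppose that no heavy set with at least $r$ edges meets $B$. Let $\mathcal P,\mathcal P'$ be sets of admissible contours which contain the same contours among those that have fewer than $r$ edges and lie within distance $r$ of $B$. If $g$ depends only on the contours meeting $B$, then*
$$|\nu_{a,\mathcal P}(g)-\nu_{a,\mathcal P'}(g)|\le 2\|g\|_\infty|B|e^{-r}.$$

For the proof, see Section 3.2.

#### 2.2.3 Decomposition into pure phases

For a colouring $\rho$ of the wall, let $b_\partial(\rho)$ count the neighbouring pairs in a common face that have different colours. Let $h(\rho)=|\{y:\rho_y\neq\eta_y\}|$. For each $\varepsilon\in(0,1)$, fix $\theta=\theta(\varepsilon)\in(0,1)$ with $\theta\log(eq/\theta)\le\varepsilon^2$. We call $\eta$ *$\varepsilon$-balanced* if
$$|h(\rho)-(1-1/q)N|\le\varepsilon N\quad\text{whenever}\quad b_\partial(\rho)\le\theta(\varepsilon)N.$$
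Set
$$R=\lceil\log^2n\rceil,\qquad\varepsilon_1=\frac{\varepsilon_0}{2d+1},\qquad\varepsilon_2=\frac{\varepsilon_1}4,\qquad\varepsilon_3=\frac{\theta(\varepsilon_2)}8.$$

**Definition 2.2.3.** The boundary condition $\eta$ is *regular* in $\Lambda_n$ if it is $\varepsilon_2$-balanced and $\varepsilon_3$-balanced, and there is no heavy set with at least $R$ edges.

Let $\mathcal P_n$ be the set of contours in $\Lambda_n$ with fewer than $R$ edges. Let $\Omega_a$ be the set of configurations all of whose $a$-contours are in $\mathcal P_n$. The free energy and the weight of phase $a$ are
$$F_{n,a}=\log\sum_{\sigma\in\Omega_a}e^{-\beta H(\sigma)}=-\beta H(a)+\log\Xi_a(\mathcal P_n),\qquad W_{n,a}=\frac{e^{F_{n,a}}}{\sum_{a'}e^{F_{n,a'}}}.$$

**Theorem 2.2.4.** *As $n\to\infty$, $\operatorname{dist}(\mu_n^\eta,\mu^{W_n})\to0$ uniformly over regular $\eta$.*

For the proof, see Section 3.3. It remains to understand the weights.

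### 2.3 Random boundary condition

From now on the $\eta_y$, $y\in\mathbb Z^d$, are independent and uniform on $\mathbb Z_q$. The walls $\partial_n$ are disjoint, so the random measures $\mu_n^\eta$ are independent. A *checkerboard* is a colouring by $1$ and $2$ according to parity.

**Lemma 2.3.1.** *One can choose $L=L(d,q)\ge6$ so that, for every wall edge $y$ and every $m\ge1$,*
$$\mathbb P(\text{some heavy set with at least $m$ edges contains }y)\le Ce^{-cm}.$$
*This also holds if $\eta$ is overwritten by a checkerboard on a cube inside one face. Moreover, $\eta$ is regular in $\Lambda_n$ with probability $1-O(n^{-p})$ for every $p$.*

For the proof, see Section 3.4.

#### 2.3.1 Local limit theorem for the free energies

Let $V=\{x\in\mathbb R^q:\sum_ax_a=0\}$, and let $\Pi$ be the orthogonal projection onto $V$. The weights are functions of
$$X_n=\Pi(F_{n,1},\dots,F_{n,q}).$$
Permuting the colours of $\eta$ permutes the coordinates of $X_n$. Hence $X_n$ is centred, and its covariance is $s_n^2$ times the identity of $V$, for some $s_n\ge0$.

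Call $v\in V$ *attainable* if, for every $\varepsilon>0$, there are a cube $J\subset\mathbb Z^{d-1}$ and two colourings $\xi,\xi'$ of $J$ with the following property. For all large $n$ and every translate of $J$ in the bottom face, at distance at least $n/2$ from the other faces,
$$\mathbb E\,|X_n(\xi',\eta)-X_n(\xi,\eta)-v|\le\varepsilon .$$
Here $(\xi,\eta)$ denotes $\eta$ overwritten by $\xi$ on that translate. The next lemma is the non-lattice condition.

**Lemma 2.3.2.** *The attainable vectors generate a dense subgroup of $V$.*

For the proof, see Section 3.5.

For a set $I$ of colours, let $V_I$ be the space of vectors in $V$ supported on $I$, and let $V_I^\perp$ be its orthogonal complement in $V$. Write $X_n=X_n^I+X_n^\perp$ accordingly.

**Theorem 2.3.3.** *There are $c,C>0$, depending on $d,q,\beta$, such that $cN\le s_n^2\le CN$. If $|I|=k\ge1$, then*
$$s_n^{k-1}\,\mathbb P\big((X_n^I,X_n^\perp/s_n)\in\cdot\,\big)\longrightarrow(2\pi)^{-(k-1)/2}\,\mathrm{Leb}_{V_I}\otimes\mathcal N_{V_I^\perp}$$
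*weakly on $K\times V_I^\perp$ for every ball $K\subset V_I$. Here $\mathcal N$ denotes the standard Gaussian measure.*

For the proof, see Section 3.6.

#### 2.3.2 Probability of mixtures

Let $\gamma_0,\gamma_1,\dots$ be independent standard Gaussian variables, and put
$$p_k=\mathbb P\Big(\gamma_0/\sqrt k>\max_{1\le j\le q-k}\gamma_j\Big)>0.$$
In particular $p_1=1/q$ and $p_q=1$. Let $\Sigma_I$ be the simplex of probability vectors supported on $I$. Let $d\lambda$ be Lebesgue measure in $|I|-1$ of its coordinates, or the unit mass if $|I|=1$.

**Theorem 2.3.4.** *Let $1\le k\le q$, and let $\Phi:\mathcal M\to\mathbb R$ be continuous and vanish in a neighbourhood of $\mathcal S_{k-1}$. Then*
$$\lim_{n\to\infty}s_n^{k-1}\,\mathbb E\,\Phi(\mu_n^\eta)=\mathfrak m_k(\Phi):=\frac{p_k}{\sqrt k\,(2\pi)^{(k-1)/2}}\sum_{|I|=k}\int_{\Sigma_I}\Phi(\mu^\lambda)\frac{d\lambda}{\prod_{a\in I}\lambda_a}.$$

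Thus mixtures of $k$ phases have probability of exact order $n^{-(d-1)(k-1)/2}$. This theorem and the next two are proved in Section 3.7.

#### 2.3.3 Chaotic size dependence

**Theorem 2.3.5.** *Let $n_1<n_2<\cdots$ be deterministic, and let $k_*$ be the largest $k\le q$ such that*
$$\sum_jn_j^{-(d-1)(k-1)/2}=\infty.$$
*Almost surely, the set of limit points of $(\mu_{n_j}^\eta)_j$ is $\mathcal S_{k_*}$. Along all cubes, $k_*=\min\{q,\,1+\lfloor2/(d-1)\rfloor\}$.*

In particular, only pure phases occur along $(n_j)$ if and only if $\sum_jn_j^{-(d-1)/2}<\infty$.

#### 2.3.4 Construction of the metastates

**Theorem 2.3.6.** *Let $\kappa=\frac1q\sum_a\delta_{\mu^a}$.*

1. *The law of $(\eta,\mu_n^\eta)$ converges to $\mathbb P\otimes\kappa$, so the Aizenman-Wehr metastate is $\kappa$.*
2. *The Newman-Stein metastates $\frac1M\sum_{n\le M}\delta_{\mu_n^\eta}$ converge to $\kappa$ almost surely.*
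3. *If $(d-1)(k-1)\le2$ and $\Phi$ is as in Theorem 2.3.4, then, for a large fixed $n_0$, almost surely*
$$\lim_{M\to\infty}\frac{\sum_{n=n_0}^M\Phi(\mu_n^\eta)}{\sum_{n=n_0}^Ms_n^{1-k}}=\mathfrak m_k(\Phi).$$

#### 2.3.5 Summary and remarks

The table shows the limit points for $q\ge3$. It also shows how many of the first $M$ cubes give a FVGS in a small fixed neighbourhood of a given mixture of exactly two or exactly three phases.

| Dimension | Limit points | Two phases | Three phases |
|---|---|---|---|
| $d=2$ | $\mathcal S_3$ | order $\sqrt M$ | order $\log M$ |
| $d=3$ | $\mathcal S_2$ | order $\log M$ | bounded |
| $d\ge4$ | $\mathcal S_1$ | bounded | bounded |

The metastates are the same in all three rows, so they do not detect the dependence on dimension. Our results are restricted to $\beta\ge\beta_0(d,q)$. We do not prove them up to the critical temperature, and we do not show that $s_n^2/N$ converges.

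## 3 Proofs of results

### 3.1 Energy of a contour

*Proof of Lemma 2.2.1.* If $T(f)=\emptyset$, then $E_a(f)=|f|$ and there is nothing to prove. In general, call $y\in T(f)$ a *mismatch* if $a+f(\bar y)\ne\eta_y$, and let $D$ be the number of mismatches. Writing $b=b(f)$ and $T=T(f)$, we have
$$E_a(f)\ge b-|T|+D.\tag{3.1}$$

A *line* is a row of $2n+1$ sites of $\Lambda_n$ in a coordinate direction. It is *full* if $f$ vanishes nowhere on it. A *run* is a maximal interval of a line on which $f$ is constant and nonzero. A run is *interior* if it contains neither end of the line. Let $\ell$ be the number of full lines and $\iota$ the number of interior runs.

On a line that is not full, the number of broken edges is at least the number of interior runs plus the number of ends where $f\neq0$. On a full line this count is too large by at most $2$. Summing over lines gives $b-|T|\ge\iota-2\ell$. With (3.1), the quantity $E'=E_a(f)+2\ell$ satisfies
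$$E'\ge\iota+D\ge0,\qquad E'\ge b-|T|.$$
If $|f|\le2n$, there is no full line, so $E_a(f)\ge0$.

Let $y\in T$ be a site that is not a defect. There is a direction $j$, parallel to the face of $y$, with $|y_j|\le n-L$. Consider the run through $\bar y$ in direction $j$.

- If the run has at least $L$ sites, it lies along a segment containing $y$. Since $\eta$ is not constant on that segment, the segment contains a mismatch. We charge $y$ to this mismatch.
- If the run has fewer than $L$ sites, it is interior. We charge $y$ to the run.

Each mismatch and each short run is charged at most $2dL$ times. Hence $|T|\le2dLE'+\Delta(\nabla f)$, and
$$|f|=(b-|T|)+2|T|\le5dL\,(E_a(f)+2\ell)+2\Delta(\nabla f).\tag{3.2}$$

Every coordinate projection of $\operatorname{supp}f$ has at most $|f|$ points. The Loomis-Whitney inequality gives $|\operatorname{supp}f|\le|f|^{d/(d-1)}$. Also $(2n+1)\ell\le d|\operatorname{supp}f|$. If $|f|\le\varepsilon_0N$, it follows that $\ell\le d(2d\varepsilon_0)^{1/(d-1)}|f|$. Choose $\varepsilon_0$ so small that this implies $10dL\ell\le|f|/2$. Then (3.2) gives the claim. ∎

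### 3.2 Locality of the contour measures

*Proof of Lemma 2.2.2.* Sample $\Gamma\sim\nu_{a,\mathcal P}$ and $\Gamma'\sim\nu_{a,\mathcal P'}$ independently. Consider the components of the union of the edge sets of all their contours. Let $\mathcal E$ be the event that every component meeting $B$ has fewer than $r$ edges.

On $\mathcal E$, exchange between $\Gamma$ and $\Gamma'$ all contours in these components. By the assumption on $\mathcal P$ and $\mathcal P'$, this is a weight-preserving involution of $\mathcal E$. It exchanges $g(\Gamma)$ and $g(\Gamma')$. The difference of the two expectations is therefore at most $2\|g\|_\infty$ times the probability of $\mathcal E^c$.

On $\mathcal E^c$, some component $U$ meets $B$ and has $m\ge r$ edges. It is not heavy. It is the union of the edge sets of two compatible families $G\subset\Gamma$ and $G'\subset\Gamma'$, and each edge of $U$ is used once or twice. Lemma 2.2.1 bounds their total energy from below by
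$$2\delta\big(m-8\Delta(U)\big)\ge\delta m.$$
There are at most $|B|C^m$ choices of $U$, and at most $q^{2m}$ choices of $(G,G')$ given $U$. By (2.1), the probability of $\mathcal E^c$ is at most
$$|B|\sum_{m\ge r}\big(Cq^2e^{-\beta\delta}\big)^m\le|B|e^{-r}.\qquad∎$$

### 3.3 Absence of interfaces

Lemma 2.2.1 does not cover contours comparable in size to the wall. The following two lemmas deal with them.

**Lemma 3.3.1.** *Let $\eta$ be regular and let $\delta_1=\theta(\varepsilon_2)/4$. Every configuration $\tau$ with $b(\tau)\ge\varepsilon_1N$ satisfies $H(\tau)-H(1)\ge\delta_1b(\tau)$.*

*Proof.* Write $b=b(\tau)$. If $b\ge2N$, then $H(\tau)-H(1)\ge b-N\ge b/2$. So assume $b<2N$. Let $\rho^j_y$ be the colour of the $j$-th site on the line entering $\Lambda_n$ from $y$. Then $H(\tau)=b+h(\rho^1)$.

If $b_\partial(\rho^1)\le\theta(\varepsilon_2)N$, apply $\varepsilon_2$-balance to $\rho^1$ and to the constant colouring. This gives $H(\tau)-H(1)\ge b-2\varepsilon_2N\ge b/2$.

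Otherwise, let $K=\lceil2d/\theta(\varepsilon_3)\rceil$. Each edge is counted at most $d-1$ times in $\sum_{j\le K}b_\partial(\rho^j)$. Hence some $j\le K$ satisfies $b_\partial(\rho^j)\le\theta(\varepsilon_3)N$. Let $b_\perp$ count the broken edges among the first $K$ and the last $K$ edges of all lines. Then
$$h(\rho^j)\le h(\rho^1)+b_\perp.$$
All but $O(n^{d-2})$ of the pairs counted by $b_\partial(\rho^1)$ are at distance more than $K+1$ from the other faces. These pairs correspond to distinct broken edges that are not counted by $b_\perp$. Thus $b-b_\perp\ge\theta(\varepsilon_2)N-o(N)$. By $\varepsilon_3$-balance,
$$H(\tau)-H(1)\ge(b-b_\perp)+h(\rho^j)-H(1)\ge\theta(\varepsilon_2)N-o(N)-2\varepsilon_3N.$$
The right side is at least $\theta(\varepsilon_2)N/2\ge\delta_1b$. ∎

**Lemma 3.3.2.** *For every configuration $\tau$ there is a colour $a$ with $|\{y\in\partial_n:\tau_{\bar y}\neq a\}|\le2d\,b(\tau)$.*

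*Proof.* Choose $y\in\partial_n$ and $x\in\Lambda_n$ independently and uniformly. Join $\bar y$ to $x$ by changing one coordinate at a time, starting with the direction normal to the face of $y$. Given that face, the piece of the path in direction $j$ lies on a uniformly distributed line in direction $j$. Therefore $\tau_{\bar y}\ne\tau_x$ has probability at most $b(\tau)/(2n+1)^{d-1}=2d\,b(\tau)/N$. Take $a=\tau_x$ for a minimizing $x$. ∎

*Proof of Theorem 2.2.4.* We show that the sets $\Omega_a$ are disjoint, that they carry almost all the mass, and that conditioning on $\Omega_a$ gives $\mu^a$ in the limit.

*Disjointness.* Let $a\ne a'$, and consider a two-dimensional coordinate section of $\Lambda_n$. By planar duality, either $\{\sigma\ne a\}$ or $\{\sigma=a\}\subset\{\sigma\ne a'\}$ contains a path crossing the section, with diagonal steps allowed. So for one of the two colours, call it $a''$, the set $\{\sigma\neq a''\}$ has a planar $*$-component of diameter $2n$. The outer edge boundary of this component in the plane is connected and has at least $2n$ edges. All these edges are broken for $\sigma-a''$. Hence $\sigma\notin\Omega_{a''}$.

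*Mass.* A contour with empty trace vanishes at every vertex of every unit square containing a wall edge. None of its edges is therefore adjacent to a wall edge. Consequently, the $a$-contours of $\sigma$ with empty trace do not depend on $a$. Let $\sigma^\circ$ be the configuration obtained by removing them.

The broken edges of $\sigma^\circ$ in $\Lambda_n$, together with all wall edges, form a connected set. Thus there are at most $C^{N+m}$ possible $\sigma^\circ$ with $b(\sigma^\circ)=m$. By (2.1) with $a=1$ and Lemma 3.3.1,
$$\mu_n^\eta\big(b(\sigma^\circ)\ge\varepsilon_1N\big)\le\sum_{m\ge\varepsilon_1N}C^{N+m}e^{-\beta\delta_1m}\longrightarrow0.$$
If $b(\sigma^\circ)<\varepsilon_1N$, take $a$ from Lemma 3.3.2 applied to $\sigma^\circ$. The $a$-contours of $\sigma$ with nonempty trace then have total size at most $(2d+1)b(\sigma^\circ)\le\varepsilon_0N$. So all $a$-contours of $\sigma$ are admissible.

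An admissible contour with $|f|\ge R$ has an edge set that is not heavy, so $E_a(f)\ge\delta|f|$. By (2.1), the probability that such a contour occurs for some $a$ is at most $Cn^d\sum_{m\ge R}(Ce^{-\beta\delta})^m$, which tends to zero. Hence $\mu_n^\eta(\bigcup_a\Omega_a)\to1$.

*Conditioned states.* The measure $\mu_n^\eta(\cdot\mid\Omega_a)$ is $\nu_{a,\mathcal P_n}$. Let $g$ be a local function of the spins, and let $B$ be the set of edges within distance $R$ of its support. Apply Lemma 2.2.2 with $r=R$ to $\mathcal P_n$ and to its subset $\mathcal P'$ of contours supported in $\Lambda_{n-1}$. The two expectations of $g$ differ by $O(R^de^{-R})$.

The measure $\nu_{a,\mathcal P'}$ is the FVGS in $\Lambda_{n-1}$ with constant boundary condition $a$, conditioned to have no contour with at least $R$ edges. By (2.1), the probability of this condition tends to one. Thus $\nu_{a,\mathcal P_n}(g)\to\mu^a(g)$.

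All estimates are uniform over regular $\eta$, and the theorem follows. ∎

### 3.4 Regularity of the random boundary condition

*Proof of Lemma 2.3.1.* We use only that $u$ given disjoint segments are all monochromatic with probability at most $q^{-(L-1)u}$. This remains true with a checkerboard on a cube, since a segment with two or more sites in the cube is not monochromatic.

At most $d2^dL^{d-1}$ wall sites are near corners. It suffices to treat heavy sets $U\ni y$ with exactly $m\ge32d2^dL^{d-1}$ edges, and then to sum over $m$ and enlarge $C$. Such a set has at least $m/32$ wall edges in monochromatic segments. At least $m/(32d)$ of them lie in monochromatic segments of a common direction. A greedy choice yields $u=\lceil m/(96dL)\rceil$ disjoint monochromatic segments meeting $U$.

Traverse $U$ by a walk of at most $2m$ steps starting from $y$. At every $L$-th step, record the cell of the grid $L\mathbb Z^d$ containing the current midpoint. There are at most $3^{2dm/L}$ possible records. Given the record, at most $C_dmL^d$ segments can meet $U$, where $C_d$ depends only on $d$. The probability that $U$ exists is therefore at most
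$$3^{2dm/L}\binom{\lceil C_dmL^d\rceil}{u}q^{-(L-1)u}\le3^{2dm/L}\big(C_d'L^{d+1}q^{1-L}\big)^u.$$
For large $L$, this is at most $3^{2dm/L}2^{-m/(192d)}\le e^{-cm}$.

To bound the probability of imbalance, traverse each face along a Hamiltonian path. The number of $\rho$ with $b_\partial(\rho)\le\theta N$ is at most
$$q^{2d}\sum_{j\le\theta N}\binom Njq^j\le q^{2d}(eq/\theta)^{\theta N}\le q^{2d}e^{\varepsilon^2N}.$$
For each $\rho$, Hoeffding's inequality bounds the probability of $|h(\rho)-(1-1/q)N|>\varepsilon N$ by $2e^{-2\varepsilon^2N}$. So $\eta$ fails to be regular with probability at most $CNe^{-cR}+Ce^{-cN}$. ∎

### 3.5 Attainable increments

We use the following form of the cluster expansion; see [KP] or [FV, Chapter 5]. A *cluster* is a finite multiset of contours whose edge sets have connected union. There are a constant $K_0=K_0(d,q)$ and coefficients $\phi(\mathcal C)$, equal to $1$ on single contours, with two properties. First, $\sum|\phi(\mathcal C)|\prod_{f\in\mathcal C}e^{-K_0|f|}\le1$, where the sum is over clusters containing a given edge. Second, for complex weights with $|w(f)|\le e^{-K_0|f|}$ on a finite set of contours, the logarithm of the partition function is $\sum_{\mathcal C}\phi(\mathcal C)\prod_{f\in\mathcal C}w(f)$.

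*Proof of Lemma 2.3.2.* **Step 1: a periodic wall.** Consider the half-space $\mathbb Z^{d-1}\times\{1,2,\dots\}$, and identify its wall with $\mathbb Z^{d-1}$. Let $\zeta$ be the checkerboard with $\zeta_0=1$. For $A\subset2\mathbb Ze_1$ with $|A|\le2$, let $\zeta^A$ be $\zeta$ recoloured to $2$ on $A$. It has no monochromatic segment, because $L\ge6$. Any contour in the half-space can be placed over the centre of a face of a large cube. Lemma 2.2.1 therefore shows that its energy under $\zeta^A$ satisfies $E_a^A(f)\ge2\delta|f|$. So the cluster expansion applies to the weights $z^{E_a^A(f)}$ for $|z|\le z_0=e^{-K_0/(2\delta)}$, and in particular for $z=e^{-\beta}$.

Let $\pi_{a,w}$ be the Potts measure in $Q_w=\{-w,\dots,w\}^{d-1}\times\{1,\dots,w\}$, with boundary condition $\zeta$ on the wall and $a$ elsewhere. Replacing $\zeta$ by $\zeta^A$ multiplies the weight of a configuration by
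$$g_A=\exp\Big(\beta\sum_{y\in A}\big[\mathbf 1(\sigma_{\bar y}=2)-\mathbf 1(\sigma_{\bar y}=1)\big]\Big).$$
Thus $\pi_{a,w}(g_A)$ is a ratio of partition functions. By the cluster expansion, the limit $\psi_a(A)=\lim_w\log\pi_{a,w}(g_A)$ exists. It is invariant under translation of $A$ by $2e_1$.

The vector $v^A=\Pi(\psi_1(A),\dots,\psi_q(A))$ is attainable. To see this, let $J=\{-w,\dots,w\}^{d-1}$, and let $\xi,\xi'$ be the restrictions of $\zeta,\zeta^A$ to $J$. Since $\Omega_a$ does not depend on $\eta$,
$$F_{n,a}(\xi',\eta)-F_{n,a}(\xi,\eta)=\log\nu_{a,\mathcal P_n}(g_A),$$
where the measure is computed with $(\xi,\eta)$. For large $w$ and then large $n$, apply Lemma 2.2.2 with $B=A$ and $r=\lfloor w/2\rfloor$ to $\mathcal P_n$ and the set of contours supported in $Q_w$. By Lemma 2.3.1,
$$|\nu_{a,\mathcal P_n}(g_A)-\pi_{a,w}(g_A)|\le4e^{2\beta}e^{-r}$$
with probability at least $1-Ce^{-cr}$. As $e^{-2\beta}\le g_A\le e^{2\beta}$, attainability follows by taking $w$ large.

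**Step 2: reduction to one inequality.** Let $\mathcal G$ be the closed subgroup of $V$ generated by the attainable vectors. It is invariant under permutations of coordinates. If $\mathcal G$ is not discrete, its largest linear subspace is nonzero and invariant. The permutation group acts irreducibly on $V$, so then $\mathcal G=V$. Suppose, for a contradiction, that $\mathcal G$ is discrete.

For $j\ge1$, define $u_a(j)$ by $\log u_a(j)=\psi_a(\{0,2je_1\})-2\psi_a(\{0\})$. In the cluster expansion of this second difference, every cluster that misses one of the two wall edges cancels. Hence
$$\log u_a(j)=\sum_{A\subset\{0,2je_1\}}(-1)^{|A|}\sum_{\mathcal C\ni0,\,2je_1}\phi(\mathcal C)\,z^{E_a^A(\mathcal C)},\qquad z=e^{-\beta},\tag{3.3}$$
where $E_a^A(\mathcal C)$ is the total energy of the cluster. In particular $\log u_a(j)\to0$ as $j\to\infty$. The vectors $\Pi(\log u_a(j))_a=v^{\{0,2je_1\}}-2v^{\{0\}}$ lie in $\mathcal G$, so they vanish for large $j$. Thus $u_1(j)=u_2(j)$ for all $j\ge j_0$.

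Let $\pi_a$ be a subsequential limit of $\pi_{a,w}$. Write $g_j=g_{\{2je_1\}}$ and set $u_a(0)=\pi_a(g_0^2)/\pi_a(g_0)^2$. Under $\pi_{a,w}$, conditionally on the spins in the plane $x_1=0$, the two halves of the box are independent and their laws are mirror images. Therefore, for every finite real sequence $(c_i)_{i\ge0}$,
$$\pi_a(g_0)^2\sum_{i,j\ge0}c_ic_j\,u_a(i+j)=\pi_a\Big(\sum_ic_ig_i\cdot\sum_jc_jg_{-j}\Big)\ge0 .$$
By Hamburger's theorem, $u_a(j)=\int x^j\,\omega_a(dx)$ for a finite positive measure $\omega_a$. Since $u_a$ is bounded, $\omega_a$ is supported in $[-1,1]$.

All moments of the signed measure $x^{j_0}(\omega_1-\omega_2)$ vanish. So $\omega_1-\omega_2$ is supported at $0$, and $u_1(1)=u_2(1)$. It remains to refute this equality.

**Step 3: the leading coefficient.** For $j=1$, the right side of (3.3) is a power series in $z$, convergent for $|z|\le z_0$. We find its lowest order term.

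Above each trace site of a contour there is a broken vertical edge other than the wall edge. By (3.1), the energy of a contour is thus at least its number of mismatches plus its number of broken edges parallel to the wall.

Let $\mathcal C$ contain the wall edges $0$ and $2e_1$. The supports of its contours meet the planes $x_1=0$ and $x_1=2$. They also meet $x_1=1$. Otherwise the edge set of $\mathcal C$ would be disconnected, because no unit square has vertices in both $\{x_1\le0\}$ and $\{x_1\ge2\}$. In each direction $2,\dots,d-1$, at least three lattice lines therefore meet the supports, and each of them carries at least two broken edges. In direction $1$, every contour has at least two broken edges. Hence
$$E_a^A(\mathcal C)\ge E_*:=6(d-2)+2.$$

Equality forces $\mathcal C$ to be a single contour with exactly two broken edges in direction $1$ and no mismatch. Such a contour is constant on an interval covering the sites above $0$, $e_1$ and $2e_1$. The three boundary colours must then agree with each other and differ from $a$. This requires $A=\{0,2e_1\}$ and $a\ne2$. For this $A$ and $a=1$, giving exactly these three sites colour $2$ achieves equality. Consequently,
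$$\log u_1(1)-\log u_2(1)=c_*z^{E_*}+O(z^{E_*+1}),\qquad c_*\ge1.$$
This power series depends only on $d$ and $q$. It is nonzero at $z=e^{-\beta}$ for all $\beta\ge\beta_0(d,q)$, which is the required contradiction. ∎

### 3.6 Local limit theorem

*Proof of Theorem 2.3.3.* **Step 1: the variance.** Changing one boundary colour changes each $F_{n,a}$ by at most $\beta$. The Efron-Stein inequality gives $s_n^2\le CN$.

For the lower bound, take an attainable $v\ne0$ and the cube $J$ corresponding to $\varepsilon=|v|/2$. Place $cN$ disjoint translates $J_i$ in the central part of the bottom face. Each variable $\mathbb E[X_n\mid\eta_{J_i}]$ takes two values at distance at least $|v|/2$, each with probability at least $q^{-|J|}$. Its second moment is therefore bounded below. These variables are orthogonal projections of $X_n$ onto mutually orthogonal subspaces of centred variables. Bessel's inequality gives $s_n^2\ge cN$.

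**Step 2: approximation by local terms.** List the wall sites as $y_1,\dots,y_N$. Let $\mathcal P^i$ consist of the contours in $\mathcal P_n$ with trace contained in $\{y_1,\dots,y_i\}$. Let
$$P_{a,i}=\frac{\Xi_a(\mathcal P^{i-1})}{\Xi_a(\mathcal P^i)}=\nu_{a,\mathcal P^i}(\text{no contour contains }y_i).$$
Since $\Xi_a(\mathcal P^0)$ does not depend on $a$,
$$X_n=\sum_{i=1}^N\Pi\big(-\beta\mathbf 1(\eta_{y_i}\ne a)-\log P_{a,i}\big)_a .\tag{3.4}$$
Contours in $\mathcal P_n$ have nonnegative energy, so $1\le1/P_{a,i}\le1+|\{f\in\mathcal P_n:y_i\in T(f)\}|\le C^R$.

Define $\tilde P_{a,i}$ in the same way, using only the contours of $\mathcal P^i$ within distance $R^2$ of $y_i$. It obeys the same bounds. For regular $\eta$, Lemma 2.2.2 gives
$$|\log P_{a,i}-\log\tilde P_{a,i}|\le2C^Re^{-R^2}.$$
Let $Y_i$ be the $i$-th term of (3.4) with $\tilde P$ in place of $P$, minus its mean, and let $Y=\sum_iY_i$. Then $|Y_i|\le CR$, and $Y_i$ depends only on the colours within distance $2R^2$ of $y_i$. By Lemma 2.3.1 and $\mathbb EX_n=0$,
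$$\mathbb E|X_n-Y|^2=O(n^{-p})\quad\text{for every }p.\tag{3.5}$$

**Step 3: low frequencies.** Let $\varphi_n(t)=\mathbb Ee^{i\langle t,X_n\rangle}$ for $t\in V$. Apply Lemma A.1 to the variables $\langle t,Y_i\rangle/s_n$, with neighbourhoods of size at most $CR^{2d}$. With (3.5), this gives
$$\big|\varphi_n(t/s_n)-e^{-|t|^2/2}\big|\le CN^{-1/2}R^{4d+3}|t|^3+O(n^{-p})(1+|t|^2).\tag{3.6}$$

**Step 4: high frequencies.** Fix $t_*>0$. We claim that
$$|\varphi_n(t)|\le\exp\big(-c|t|^2N/R^{2d}\big)+O(n^{-p})\qquad\text{for }|t|\le t_*.\tag{3.7}$$
By Lemma 2.3.2, the attainable vectors span $V$, and for every $t\neq0$ one of them satisfies $\langle t,v\rangle\notin2\pi\mathbb Z$. Use a basis for small $t$ and compactness for the remaining $t$. We obtain $c_1>0$ and finitely many attainable vectors such that, for each $|t|\le t_*$, one of them has $\langle t,v\rangle$ at distance at least $2c_1|t|$ from $2\pi\mathbb Z$.

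Fix $t$ and this $v$, and take $J,\xi,\xi'$ for $\varepsilon=c_1/4$. Place $cN/R^{2d}$ translates of $J$ in the central part of the bottom face, at mutual distances greater than $10R^2$. Condition on all colours outside these translates. No $Y_i$ depends on two translates. So the modulus of the conditional characteristic function of $Y$ is a product with one factor per translate. Each factor depends only on the colours within distance $4R^2$ of its translate, and hence the factors are independent.

By (3.5) and Markov's inequality, with probability at least $1/2$, replacing $\xi$ by $\xi'$ on a given translate changes $Y$ by a vector within $c_1$ of $v$. On this event, the corresponding factor is the modulus of an average of $q^{|J|}$ unit complex numbers, two of which differ in argument by at least $c_1|t|$ modulo $2\pi$. It is then at most $1-c|t|^2$. Multiplying the expectations of the factors and using (3.5) proves (3.7).

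**Step 5: Fourier inversion.** Let $g$ be continuous and integrable on $V_I$, with compactly supported Fourier transform $\hat g(t)=\int g(x)e^{-i\langle t,x\rangle}dx$. For $t'\in V_I^\perp$,
$$s_n^{k-1}\,\mathbb E\big[g(X_n^I)e^{i\langle t',X_n^\perp\rangle/s_n}\big]=(2\pi)^{1-k}\int_{V_I}\hat g(t/s_n)\,\varphi_n\big((t+t')/s_n\big)\,dt .$$
Put $\alpha=1/(4q+8)$. On $|t|\le N^\alpha$, the error in (3.6) has integral $O(N^{-1/4}R^{4d+3})$. By (3.7), the region $|t|>N^\alpha$ contributes $o(1)$. So the expression converges to
$$(2\pi)^{-(k-1)/2}e^{-|t'|^2/2}\int_{V_I}g(x)\,dx .$$

Let $g_0$ be the product, over orthonormal coordinates of $V_I$, of the function $(\sin^2x+\sin^2(\sqrt2x))/x^2$. It is strictly positive and belongs to the class just considered. Apply the limit above to $g=g_0e^{i\langle t_0,\cdot\rangle}$ for all $t_0\in V_I$. By Lévy's continuity theorem, the measures in the statement, multiplied by $g_0$, converge weakly. Dividing by $g_0$ on $K\times V_I^\perp$ finishes the proof. ∎

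### 3.7 Mixtures, limit points and metastates

*Proof of Theorem 2.3.4.* By Theorem 2.2.4, there is $\varepsilon>0$ with the following property. For large $n$ and regular $\eta$, both $\Phi(\mu_n^\eta)$ and $\Phi(\mu^{W_n})$ vanish unless at least $k$ weights are $\ge\varepsilon$. If $W_{n,a}\ge\varepsilon$ for all $a\in I$, then $|X_n^I|\le\sqrt q\log(1/\varepsilon)$. Theorem 2.3.3 therefore gives, for each $j\le q$,
$$\mathbb P(\text{at least $j$ weights are}\ge\varepsilon)=O(s_n^{1-j}).\tag{3.8}$$
By (3.8), Lemma 2.3.1, Theorem 2.2.4 and the uniform continuity of $\Phi$,
$$\mathbb E\Phi(\mu_n^\eta)=\mathbb E\Phi(\mu^{W_n})+o(s_n^{1-k}).$$

For $|I|=k$, let $\mathcal E_I$ be the event that every weight in $I$ strictly exceeds every weight outside $I$. These events are disjoint. If none of them occurs and $\Phi(\mu^{W_n})\ne0$, then at least $k+1$ weights are $\ge\varepsilon$. By (3.8), this case is negligible.

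Write $\mathbf 1(\mathcal E_I)\Phi(\mu^{W_n})=\Phi_n(X_n^I,X_n^\perp/s_n)$. The functions $\Phi_n$ are uniformly bounded and vanish when their first argument is outside a fixed ball. A vector $x'\in V_I^\perp$ is constant on $I$, with value $x'_I$, say. If $(x_n,x_n')\to(x,x')$ and $x'_I\ne\max_{a\notin I}x'_a$, then
$$\Phi_n(x_n,x_n')\longrightarrow\mathbf 1\Big(x'_I>\max_{a\notin I}x'_a\Big)\Phi(\mu^{\lambda(x)}),\qquad\lambda_a(x)=\frac{e^{x_a}}{\sum_{a'\in I}e^{x_{a'}}}\quad(a\in I).$$
The excluded set is null for the limit measure in Theorem 2.3.3. Hence that theorem and the extended continuous mapping theorem apply.

Projecting a standard Gaussian vector of $\mathbb R^q$ onto $V_I^\perp$ shows that the indicator has expectation $p_k$. Finally, $x\mapsto\lambda(x)$ maps Lebesgue measure on $V_I$ to $k^{-1/2}\,d\lambda/\prod_{a\in I}\lambda_a$. Summing over $I$ proves the theorem. ∎

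*Proof of Theorem 2.3.5.* By Lemma 2.3.1 and the Borel-Cantelli lemma, $\eta$ is almost surely regular in $\Lambda_n$ for all large $n$. So all limit points lie in $\mathcal S_q$.

If $k_*<q$, apply Theorem 2.3.4 with $k=k_*+1$ to $\Phi=(\operatorname{dist}(\cdot,\mathcal S_{k_*})-1/m)_+$. Since $s_n^2$ is of order $n^{d-1}$, we get $\sum_j\mathbb E\Phi(\mu^\eta_{n_j})<\infty$. This holds for every $m\ge1$, so almost surely all limit points lie in $\mathcal S_{k_*}$.

Conversely, take a ball centred at a point of $\mathcal S_{k_*}\setminus\mathcal S_{k_*-1}$ whose closure misses $\mathcal S_{k_*-1}$. Let $\Phi$ be continuous, with values in $[0,1]$, zero outside the ball and positive at its centre. Then $\mathfrak m_{k_*}(\Phi)>0$, so $\sum_j\mathbb E\Phi(\mu^\eta_{n_j})=\infty$. By independence and the second Borel-Cantelli lemma, the ball is almost surely visited infinitely often.

Apply this to a countable dense set of centres and to all small rational radii. The set of limit points is closed, and $\mathcal S_{k_*}\setminus\mathcal S_{k_*-1}$ is dense in $\mathcal S_{k_*}$. The theorem follows. ∎

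*Proof of Theorem 2.3.6.* Theorem 2.3.4 with $k=1$ says that the law of $\mu_n^\eta$ converges to $\kappa$. Any fixed finite set of coordinates of $\eta$ is independent of $\mu_n^\eta$ for large $n$. This proves (1).

For (3), put $a_n=s_n^{1-k}$ and $A_M=\sum_{n=n_0}^Ma_n$, so that $A_M\to\infty$. The variables $\Phi(\mu_n^\eta)$ are independent, with means $(\mathfrak m_k(\Phi)+o(1))a_n$. Their variances are $O(a_n)$, by Theorem 2.3.4 applied to $\Phi^2$. Since $\sum_na_n/A_n^2<\infty$, Kolmogorov's strong law gives (3).

Statement (2) is the case $k=1$ of (3), applied to a countable dense set of continuous functions. ∎

## A Appendix

**Lemma A.1.** *Let $Z_1,\dots,Z_N$ be centred real random variables with $|Z_i|\le B$. Suppose there are index sets $i\in I_i\subset I_i'$ with $|I_i'|\le D$ such that $Z_i$ is independent of $(Z_j)_{j\notin I_i}$, and $(Z_j)_{j\in I_i}$ is independent of $(Z_j)_{j\notin I_i'}$. If $Z=\sum_iZ_i$ has variance $s^2$, then*
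$$|\mathbb Ee^{iZ}-e^{-s^2/2}|\le3ND^2B^3.$$

*Proof.* Let $\chi(u)=\mathbb Ee^{iuZ}$ for $u\in[0,1]$. Let $U_j$ and $U_j'$ be the sums of the variables over $I_j$ and $I_j'$. By independence,
$$\mathbb E[Z_je^{iuZ}]=\mathbb E\big[Z_j(e^{iuU_j}-1)e^{iu(Z-U_j)}\big].$$
Replace $e^{iuU_j}-1$ by $iuU_j$, and replace $Z-U_j$ by $Z-U_j'$. The expectation then factorizes, and we replace $\mathbb Ee^{iu(Z-U_j')}$ by $\chi(u)$. Each of the three replacements costs at most $D^2B^3$.

Since $\sum_j\mathbb E[Z_jU_j]=s^2$, we obtain $|\chi'(u)+us^2\chi(u)|\le3ND^2B^3$. Integrating the derivative of $e^{u^2s^2/2}\chi(u)$ over $[0,1]$ gives the claim. ∎
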